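\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}

\title{The optimal constant for Peano curves\\ generated by iterates of a Blaschke product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Consider an absolutely convergent series $F=\sum a_nf^n$ of iterates of a Blaschke product $f$ of finite degree $d\ge2$ which fixes the origin. Donaire and Nicolau proved that the image of the unit circle under $F$ contains a disc if the quotients $|a_n|/\sum_{k>n}|a_k|$ tend to $0$. We show that it is enough that their upper limit be smaller than $\sqrt d-1$, and that this constant is optimal for every $f$. No regularity of the coefficie nts is assumed. The proof constructs a measure on the curve whose density changes slowly from one scale to the next.
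\end{abstract}

\section{Introduction}\label{sec1}

Salem and Zygmund (\cite{SZ}) found power series $\sum a_nz^{k_n}$ with Hadamard gaps which are Peano curves, in the sense that the image of the unit circle $\T$ has interior points. Kahane, Weiss and Weiss (\cite{KWW}), continuing the work of Weiss on a theorem of Paley (\cite{W}), showed that slow convergence alone produces this behaviour. Their condition is that $|a_n|$ be at most a small multiple of $\sum_{k>n}|a_k|$, the multiple depending on the gaps. See \cite{Ba} and \cite{Be} for later developments.

Donaire and Nicolau (\cite{DN}) studied the same question for the series
\begin{equation}\label{eqF}
F(z)=\sum_{n=1}^\infty a_nf^n(z),
\end{equation}
where $f^n$ are the iterates of a finite Blaschke product $f$ of degree $d\ge2$ with $f(0)=0$. When $a_n\to0$ and $\sum|a_n|=\infty$, they showed that every complex number is the sum of \eqref{eqF} at some point of $\T$. Kakaroumpas and Soler i Gibert (\cite{KS}) then proved that such points form a set of Hausdorff dimension one. When $\sum|a_n|<\infty$, Theorem~1.2 of \cite{DN} says that $F$ is a Peano curve provided that $|a_n|/\sum_{k>n}|a_k|\to0$. This hypothesis excludes all exponentially decaying coefficients. Our main result replaces the limit $0$ by the best possible constant.

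\begin{theorem}\label{theo1}
Let $f$ be a finite Blaschke product of degree $d\ge2$ with $f(0)=0$. Let $\{a_n\}$ be an absolutely summable sequence of complex numbers, with infinitely many non-zero terms, such that
\begin{equation}\label{eqmain}
\limsup_{n\to\infty}\frac{|a_n|}{\sum\limits_{k>n}|a_k|}<\sqrt d-1.
\end{equation}
Then the image under $F=\sum a_nf^n$ of any arc of $\T$ contains a disc. In particular, $F(\T)$ is the closure of its interior.
\end{theorem}

Arcs and discs are always understood to be non-degenerate. The next result, which is much easier, shows that for no $f$ can the constant be increased, or the strict inequality be relaxed.

\begin{theorem}\label{theo2}
Let $f$ be as in Theorem~\ref{theo1}. If $a_n=o(d^{-n/2})$, then $F(\T)$ has zero area. This is the case if the lower limit of the quotients in \eqref{eqmain} exceeds $\sqrt d-1$, and also for $a_n=d^{-n/2}/n$, when they converge to $\sqrt d-1$.
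\end{theorem}

For instance, $\sum\lambda^nf^n$ is a Peano curve if $d^{-1/2}<|\lambda|<1$, and it is not if $|\lambda|<d^{-1/2}$. The threshold does not depend on the position of the zeros of $f$, although $|f'|$ may be close to $1$ on most of the circle. It is also the threshold for membership in the Dirichlet space (see \cite{N}). We will deduce Theorem~\ref{theo1} from a more flexible statement, which covers, for example, any coefficients with $|a_n|$ comparable to $\lambda^n$, $d^{-1/2}<\lambda<1$.

\begin{theorem}\label{theo3}
Let $f$ be as in Theorem~\ref{theo1} and write $\rho_n=\sum_{k\ge n}|a_k|$. Assume that $0<\rho_1<\infty$ and that there are constants $d^{-1/2}<\lambda<1$ and $0<c_0\le1$ such that
\begin{equation}\label{eqtail}
\rho_{n+k}\ge c_0\lambda^k\rho_n,\quad n,k\ge1.
\end{equation}
Then the image under $F$ of any arc of $\T$ contains a disc.
\end{theorem}

The argument in \cite{DN} steers a single point towards the target value, and so discards almost all the inverse branches of $f^n$. Near the threshold one cannot afford this. We work instead with the image under $F$ of a measure which charges many branches, and we let $s$ be its best uniform Frostman exponent. The main step, Proposition~\ref{prop1}, says that a ball whose mass is nearly extremal for $s$ cannot be surrounded by an almost empty annulus. Applied to many independent blocks of the series, it shows that the measure is, up to a small error, a mixture of convolutions with binomial distributions. This forces $s=2$, and it also prevents the mass from disappearing around any point of a certain disc.

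The proof is self-contained, but several of its ideas have precedents. Showing that an extremal exponent improves itself unless it is maximal is the scheme of Hochman (\cite{H}) and Shmerkin (\cite{S}) for self-similar measures, and the passage to the plane through projections onto lines appears in \cite{CS}. Separation of the analytic functions attached to different inverse branches is central in the work of Ren and Shen on Weierstrass-type functions (\cite{RS}). For the real-valued functions $\sum\lambda^n\phi(b^nx)$, Liu (\cite{L}) has obtained uniform Frostman estimates with every exponent below one by entropy methods. Smoothness is built from many small independent contributions in \cite{V} and \cite{KK}.

Section~\ref{sec2} contains a coding of the dynamics, the estimates we need for partial sums, and the construction of the measure. The three theorems are proved in Section~\ref{sec3}. In Section~\ref{sec4} we show that \eqref{eqtail} cannot be replaced by a lower bound for $\rho_n$, and we list some open problems.

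\section{Auxiliary results}\label{sec2}

Fix $f$, $\{a_n\}$, $\lambda$ and $c_0$ as in Theorem~\ref{theo3}, and an arc $\Gamma\subset\T$. Unless otherwise indicated, $c$ and $C$ denote positive constants which depend only on these data. We put $a_0=0$, so that \eqref{eqtail} also holds for $n=0$. We write $\ee(x)=e^{2\pi ix}$ and $\|G\|=\sup_{[0,1]}|G|$, and $B(w,r)$ is a closed ball in $\R$ or in $\R^2=\mathbb{C}$.

Recall that $|f'|>1$ on $\T$. Since $d\ge2$, the map $f$ has a fixed point on $\T$, and after conjugating by a rotation we can assume $f(1)=1$. Then $f(\ee(x))=\ee(\psi(x))$, where $\psi$ is real analytic, $\psi'>1$, $\psi(0)=0$ and $\psi(x+1)=\psi(x)+d$. Let $g=\psi^{-1}$. For a \emph{digit} $j\in\{0,\dots,d-1\}$ put $g_j(x)=g(x+j)$, and for a string of digits $J=(j_1,\dots,j_n)$ put
\begin{equation}\label{eqgJ}
g_J(x)=g_{j_1}\circ\dots\circ g_{j_n}(x)=g^n(x+j_n+dj_{n-1}+\dots+d^{n-1}j_1).
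\end{equation}
The $d^n$ intervals $g_J[0,1]$ tile $[0,1]$. For some $y_0>0$ and $\vartheta<1$, the function $g$ is holomorphic on the strip $|\operatorname{Im}z|\le y_0$, and there $c\le|g'|\le\vartheta$ and $|g''|\le C$. Hence each $g_j$ maps
$$
\Omega=\{z:\operatorname{dist}(z,[0,2])<y_0\}\quad\text{into}\quad\Omega_0=\{z:\operatorname{dist}(z,[0,2])\le\vartheta y_0\}.
$$
The usual bounded distortion estimate holds: on $\Omega$, $|g_J'|$ is comparable to the length of $g_J[0,1]$, uniformly in $J$.

Choose a string $J_*$, of length $n_*$ say, with $\ee(g_{J_*}[0,1])\subset\Gamma$. Given $\ell\ge n_*$, let $\Sigma$ be the set of strings $\la$ of $\ell$ digits such that $g_\la[0,1]$ has length at most $2d^{n_*-\ell}$. Its elements will be called \emph{letters}. At most $d^{\ell-n_*}/2$ strings have been left out. Therefore $D=\#\Sigma\ge d^\ell/2$, and some letter $\la_*$ begins with $J_*$. There is a constant $C_0\ge2$, independent of $\ell$, such that
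$$
|g_\la'|\le\gamma/2\ \text{ on }\Omega,\quad\la\in\Sigma,\qquad\text{where }\gamma=C_0d^{-\ell}.
$$
Put $q=c_0^{-1}\lambda^{-\ell}$. Since $d\lambda^2>1$, we can fix $0<\varepsilon_0<1$, and then a large $\ell$, so that
\begin{equation}\label{eqconst}
q\ge e,\qquad\gamma\le q^{-2},\qquad D\ge3e^5q^2,\qquad(1-\varepsilon_0)\log(D/3)\ge(2+\varepsilon_0)\log q.
\end{equation}

From now on, time is counted in letters. Put $R_t=\rho_{t\ell}$, $\alpha_0=\Delta_0=m_0=0$ and, for $t\ge1$,
$$
\alpha_t=R_{t-1}-R_t,\qquad\Delta_t=\log(R_{t-1}/R_t),\qquad m_t=\sum_{j=1}^t\gamma^{t-j}\alpha_j.
$$
By \eqref{eqtail} we have $0\le\Delta_t\le\log q$, so that $\Delta_t\le\alpha_t/R_t\le q\Delta_t$. Since $\gamma q\le1/2$,
\begin{equation}\label{eqm}
\frac{m_t}{R_t}\le q\sum_{j=1}^t2^{j-t}\Delta_j\le C.
\end{equation}
A time $t\ge2$ is called \emph{active} if $\alpha_{t-1}>\tau m_t$, where $\tau=\varepsilon_0/(8q)$. For a word $I\in\Sigma^t$ consider the partial sum
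$$
P_I(u)=\sum_{n<t\ell}a_nf^n(\ee(g_I(u))).
$$
It is holomorphic on $\Omega$, where $P_{I\la}-P_I\circ g_\la$ and its derivative are bounded by $C\alpha_{t+1}$. Thus
\begin{equation}\label{eqP}
|P_I'|\le Cm_t\le CR_t\quad\text{on }\Omega,\qquad I\in\Sigma^t.
\end{equation}
For $\omega\in\Sigma^{\mathbb{N}}$, let $\omega|t$ be the word formed by its first $t$ letters, and let $u_t(\omega)=\lim_ng_{\omega_{t+1}\dots\omega_n}(0)$. We abbreviate $F(\ee(u_0(\omega)))$ to $F(\omega)$. Then $F(\omega)-P_{\omega|t}(u_t(\omega))$ has modulus at most $R_t$ and depends only on the letters after time $t$. Hence
\begin{equation}\label{eqosc}
|F(\omega)-F(\omega^*)|\le CR_t\quad\text{if }\omega|t=\omega^*|t.
\end{equation}

Let $\Pi_1$ be the family of projections $\pi(z)=\re(\bar\zeta z)$, $\zeta\in\T$, and let $\Pi_2$ consist of the identity map of $\mathbb{C}$. If $\pi\in\Pi_1$ and $G$ is holomorphic, we extend $\pi G$ holomorphically from the real axis by the formula $(\bar\zeta G(z)+\zeta\overline{G(\bar z)})/2$. Our first lemma says that the letter chosen at an active time can be read from the partial sum.

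\begin{lemma}\label{lem1}
There is $c_1>0$ such that $\|\pi(P_I-P_{I^*})\|\ge c_1m_t$ whenever $t$ is active, the last letters of $I,I^*\in\Sigma^t$ are different, and $\pi\in\Pi_1\cup\Pi_2$.
\end{lemma}

\begin{proof}
It is enough to consider $\pi\in\Pi_1$. Write $G=\pi(P_I-P_{I^*})$. Let $K\ge3$ be an integer to be chosen, and put $t'=\max\{t-K,0\}$, $n_0=t'\ell$, $N=t\ell$ and $\Theta=d^{N-n_0}$. Let $j_1,\dots,j_N$ be the digits of $I$. For real $u$ define $x_n(u)=g_{j_{n+1}\dots j_N}(u)$ and $z_n=\ee(x_n)$. Define $x_n^*$ and $z_n^*$ in the same way from $I^*$. By \eqref{eqgJ}, $z_n$ runs once around $\T$ in its period $d^{N-n}$, and the points $z_n(u+jd^{N-n-1})$, $0\le j<d$, are the $d$ preimages of $z_{n+1}(u)$ under $f$. We will estimate the mean of $|G'|$ on the long interval $[0,\Theta]$.

By Vieta's formula, the sum of the solutions of $f(z)=\xi$ is $\overline{f'(0)}\xi$ plus a constant. Put $\kappa=\overline{f'(0)}/d$ and $y(z)=z-\kappa f(z)$. Then $|\kappa|<1/2$ and $y$ has the same mean on all the fibres of $f$. Define $\tilde a_{n_0-1}=0$ and $\tilde a_n=a_n+\kappa\tilde a_{n-1}$ for $n\ge n_0$. Summing by parts and using that $z_N=z_N^*$, we get
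$$
G=G_0+\sum_{n=n_0}^{N-1}Y_n,\qquad G_0=\pi(P_{I|t'}\circ x_{n_0}-P_{I^*|t'}\circ x^*_{n_0}),\qquad Y_n=\pi\bigl(\tilde a_n(y(z_n)-y(z_n^*))\bigr).
$$
If $t'=0$, then $G_0=0$. Otherwise, since $x_{n_0}$ and $x_{n_0}^*$ map $[0,\Theta]$ increasingly into $[0,2]$, the total variation of $G_0$ on $[0,\Theta]$ is at most $Cm_{t'}\le C\gamma^{-K}m_t\le C2^{-K}\Theta m_t$.

Let $E_n$ be the operator which averages a $\Theta$-periodic function over its translates by multiples of $d^{N-n}$. Then $E_nY_i=Y_i$ for $i\ge n$ and $E_nY_i=0$ for $i<n$. So $Y_n'=(E_n-E_{n+1})\sum_iY_i'$, and consequently
\begin{equation}\label{eqmean}
\frac1\Theta\int_0^\Theta|G'|\ge\frac1{2\Theta}\int_0^\Theta|Y_n'|-C2^{-K}m_t,\qquad n_0\le n<N.
\end{equation}
Since $t$ is active and $a_n=\tilde a_n-\kappa\tilde a_{n-1}$, there is $n\ge n_0$ with $\ell<N-n\le2\ell+1$ and $|\tilde a_n|\ge\tau m_t/(2\ell)$. For this $n$, formula \eqref{eqgJ} gives
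$$
Y_n(u)=|\tilde a_n|\bigl(h(u+i)-h(u+i^*)\bigr),\qquad h(u)=\re\bigl(\zeta\,y(\ee(g^{N-n}(u)))\bigr),
$$
for some $\zeta\in\T$ and some integers $i\not\equiv i^*$ modulo $d^{N-n}$.

We claim that $Y_n$ is not constant. Otherwise it vanishes, because $h$ is bounded, and then $h$ has a period not exceeding $d^{N-n}/2$. Now $\re(\zeta y(z))$ takes values above $1/2$ and values below $-1/2$ on $\T$. However, it takes none of the former on the half circle $\re(\zeta z)\le0$, and none of the latter on the half circle $\re(\zeta z)\ge0$. One of these half circles corresponds to an interval of values of $u$ of length at least $d^{N-n}/2$, on which $h$ would take all its values. This proves the claim.

There are finitely many choices of $N-n$, $i$, $i^*$, and $\zeta$ ranges over a compact set. Hence the mean of $|Y_n'|$ is at least $cm_t$, with $c$ independent of $K$. We fix $K$ so large that \eqref{eqmean} yields $\int_0^\Theta|G'|\ge cm_t$. Now $\Theta$ takes finitely many values, and by \eqref{eqP} the functions $G'/m_t$ are holomorphic and uniformly bounded on the $y_0$-neighbourhood of $[0,\Theta]$. They form a normal family which does not have $0$ as a limit. By the identity theorem, the oscillation of $G/m_t$ on $[0,1]$ is bounded below.
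\end{proof}

Two words of the same length will be called \emph{compatible} if they differ only at active times. The difference of their partial sums behaves like a polynomial of bounded degree.

\begin{lemma}\label{lem2}
There are constants $B_1,B_2\ge2$, and numbers $0<\epsilon_M<1$, $M\ge1$, with the following properties. Let $\pi\in\Pi_1\cup\Pi_2$, and let $G=\pi(P_I-P_{I^*})$, where $I\ne I^*$ are compatible.
\begin{enumerate}
\item[(a)] $0<\|G\|\le B_1\|G\circ g_\la\|$ for every letter $\la$.
\item[(b)] The set $\{|G|\le\epsilon_M\|G\|\}$ meets at most $B_1$ of the intervals $g_J[0,1]$, $J\in\Sigma^M$.
\item[(c)] For the distance $\|\pi(P_I-P_{I^*})\|$ and any $x>0$, a set of pairwise compatible words of diameter at most $B_1x$ can be split into at most $B_2$ sets of diameter at most $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{B}(b)$ be the class of holomorphic functions $G\not\equiv0$ on $\Omega$ with $\sup_\Omega|G|\le b\|G\|$. For each $G\in\mathcal{B}(b)$ there is a monic polynomial $Q$ of degree at most $C_b$ such that
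\begin{equation}\label{eqQ}
C_b^{-1}|Q|\le|G|/\|G\|\le C_b|Q|\quad\text{on }\Omega_0.
\end{equation}
Indeed, fix a domain $\Omega_1$ containing $\Omega_0$ and relatively compact in $\Omega$, and let $Q$ have the zeros of $G$ in $\Omega_1$. Their number is bounded, by the theorems of Montel and Hurwitz. The functions $G/(\|G\|Q)$ are uniformly bounded on $\Omega$ by the maximum principle. They have no zeros in $\Omega_1$ and their norms are bounded below, so the same two theorems bound them below on $\Omega_0$.

If the last letters of $I$ and $I^*$ differ, Lemma~\ref{lem1} and \eqref{eqP} show that $G\in\mathcal{B}(C)$. Otherwise $G=G_1\circ g_J$, where $G_1$ is of this kind and $J$ is a non-empty word. The set $g_J(\Omega)\subset\Omega_0$ has diameter comparable to the length of $g_J[0,1]$. So \eqref{eqQ} for $G_1$, together with the equivalence of norms on polynomials of bounded degree, shows that in all cases $G\in\mathcal{B}(b)$ for a fixed $b$. Now (a) follows from \eqref{eqQ}, and (c) from Montel's theorem. By \eqref{eqQ} again, if $\epsilon_M$ is small, then $\{u\in[0,1]:|G(u)|\le\epsilon_M\|G\|\}$ is covered by at most $C_b$ intervals which are shorter than all the $g_J[0,1]$, $J\in\Sigma^M$. This gives (b).
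\end{proof}

The tails $\rho_n$ may be made of a huge number of tiny coefficients. To exploit them we need to push the sum in a prescribed direction, as in \cite{W} and \cite{DN}, and we do it by local changes.

\begin{lemma}\label{lem3}
There are an integer $\ell_1$ and constants $c_2,C_2>0$ such that, for every active $t>\ell_1$ and every $\zeta\in\T$, there exist words $J^+_{t,\zeta},J^-_{t,\zeta}\in\Sigma^{2\ell_1+1}$ with the following property. If the sequences $\omega^\pm$ show $J^\pm_{t,\zeta}$ at the times in $[t-\ell_1,t+\ell_1]$ and agree elsewhere, then
$$
|F(\omega^+)-F(\omega^-)|\le C_2m_t,\qquad\re\bigl(\bar\zeta(F(\omega^+)-F(\omega^-))\bigr)\ge2c_2m_t.
$$
\end{lemma}

\begin{proof}
Fix two letters $\la\ne\lb$ and an integer $M$ with $D^M>B_1$. Let $\ell_1\ge M$ and $J_0\in\Sigma^{\ell_1}$. For $I\in\Sigma^{t-\ell_1-1}$ put $G_I=P_{IJ_0\la}-P_{IJ_0\lb}$. By \eqref{eqP} we have $\|G_I\|\le C_2m_t$ and
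$$
\|G_I-G_{I^*}\|\le Cm_{t-\ell_1-1}(\gamma/2)^{\ell_1}\le C2^{-\ell_1}m_t,\qquad I,I^*\in\Sigma^{t-\ell_1-1}.
$$
Pick one word $I^*$. By Lemmas~\ref{lem1} and \ref{lem2}(b), there is $J_1\in\Sigma^{\ell_1}$ such that $|\re(\bar\zeta G_{I^*})|\ge\epsilon_Mc_1m_t$ on the interval $g_{J_1}[0,1]$. Take $c_2=\epsilon_Mc_1/4$ and $\ell_1$ large. Then $J_0\la J_1$ and $J_0\lb J_1$, in the appropriate order, are the required words.
\end{proof}

We now construct the measure, which is an average of Riesz-type products. Go through the active times $t>\ell_1$ in order of non-increasing $m_t$, and keep the interval $[t-\ell_1,t+\ell_1]$ if it is disjoint from those already kept. The intervals obtained are called \emph{slots}, and the \emph{weight} of the slot with centre $t$ is $m_t$. Every active $t>\ell_1$ is within distance $2\ell_1$ of the centre of a slot of weight at least $m_t$.

Define the \emph{cuts} $0=T_0<T_1<\dots$ by letting $T_j$ be the first time $t$ such that $R_t\le R_{T_{j-1}}/2$ and no slot contains both $t$ and $t+1$. The intervals $(T_{j-1},T_j]$ are called \emph{generations}. For $0<x\le R_0$, let $T(x)$ be the first cut with $R_{T(x)}\le x$. Since the slots have a fixed length,
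\begin{equation}\label{eqT}
cx\le R_{T(x)}\le x.
\end{equation}

Fix a finite $(c_2/C_2)$-dense set $E\subset\T$. For each generation $j$ and each $\zeta\in E$, take a \emph{parameter} $U_{j,\zeta}$ uniformly distributed in $[-1/(2\#E),1/(2\#E)]$, all of them being independent. Given the parameters, choose independently the letters outside the slots and the words filling the slots. The former are uniform in $\Sigma$. The word $J$ in a slot of generation $j$ with centre $t$ has density
$$
1+\sum_{\zeta\in E}U_{j,\zeta}\bigl(\mathbf{1}_{\{J=J^+_{t,\zeta}\}}-\mathbf{1}_{\{J=J^-_{t,\zeta}\}}\bigr)\in[1/2,3/2]
$$
with respect to the uniform distribution. Let $\PP$ be the resulting probability. A \emph{history} at time $t$ consists of the first $t$ letters and of the parameters of the generations which meet $[1,t]$. The following properties are immediate from the definition.
\begin{enumerate}
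\item[(P1)] Different generations are independent. Every finite word has positive probability, whatever the parameters are.
\item[(P2)] Given the parameters and any set of letters, $n$ other letters take prescribed values with probability at most $(3/D)^n$.
\item[(P3)] For two histories at time $t$ with the same parameters, each of the two conditional laws of the later letters is at most $9$ times the other.
\end{enumerate}

For $k=1,2$, let $\NN_k(t)$ be the set of all the conditional laws of $\pi F$, $\pi\in\Pi_k$, given a history at time $t$. Let $s_k$ be the supremum of the numbers $\sigma\ge0$ for which there is $C_\sigma$ such that
\begin{equation}\label{eqs}
\nu(B(w,r))\le C_\sigma(r/R_t)^\sigma,\qquad t\ge0,\ \nu\in\NN_k(t),\ w\in\R^k,\ r>0.
\end{equation}
These laws are probability measures of compact support in $\R^k$, so $0\le s_k\le k$. We end this section with an elementary decomposition.

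\begin{lemma}\label{lem4}
For any $\Lambda>1$ there is $0<\beta<1/2$ with the following property. Let $r,x>0$ and let $\theta$ be a finitely supported measure on $\R^k$, $k=1,2$, such that
\begin{equation}\label{eqann}
\theta\bigl(B(w,\Lambda r)\setminus B(w,r)\bigr)\ge\theta(B(w,r))/800
\end{equation}
whenever $\theta(B(w,r))\ge x$. Then $\theta=\theta'+\theta''$, where $\theta'$ is a positive measure which gives mass at most $C(\varrho/r)^2x$ to every ball of radius $\varrho\ge r$, and $\theta''$ is a finite positive combination of measures $(1-\beta)\delta_z+\beta\delta_{z+v}$ with $r/2\le|v|\le2\Lambda r$.
\end{lemma}

\begin{proof}
Partition $\R^k$ into a grid of cubes of diameter $r/2$, and call a cube $Q$ heavy if $\theta(Q)\ge x$. For each heavy $Q$ take an annulus $A_Q$ as in \eqref{eqann} with centre in $Q$. No point lies in more than $n=n(\Lambda)$ of these annuli. Put $\beta=1/(3200n)$ and let $\theta_Q$ be the multiple of $\theta|_{A_Q}$ with mass $2\beta\theta(Q)$. Then $\theta^*=\theta-\sum\theta_Q\ge\theta/2$. Let $\theta'$ be the restriction of $\theta^*$ to the cubes which are not heavy. What remains is the sum over the heavy cubes of $\theta^*|_Q+\theta_Q$. In each of these measures the second term carries a fraction of the mass between $\beta$ and $4\beta\le1-\beta$. So each of them is a positive combination of measures $(1-\beta')\delta_z+\beta'\delta_{z'}$ with $z\in Q$, $z'\in A_Q$ and $\beta\le\beta'\le1-\beta$. Such a measure is a convex combination of $(1-\beta)\delta_z+\beta\delta_{z'}$ and $(1-\beta)\delta_{z'}+\beta\delta_z$.
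\end{proof}

\section{Proofs of the main results}\label{sec3}

We start by letting the letters vary in one block only, and we look at the sum at a scale $r$ far below the size of the tails in that block.

\begin{proposition}\label{prop1}
There are constants $0<\eta<1$, $\Lambda>1$ and $L_*$ with the following property. Let $k\in\{1,2\}$, $\pi\in\Pi_k$, $L\ge L_*$ and $0<r\le R_0e^{-L}$. Put $t_0=T(re^L)$ and $t_1=T(re^{\eta L})$. Fix the letters outside $(t_0,t_1]$ arbitrarily, and let $\theta$ be the law of $\pi F$ when the letters in $(t_0,t_1]$ are distributed according to $\PP$. Then \eqref{eqann} holds whenever $\theta(B(w,r))\ge e^{-(s_k+\eta)L}$.
\end{proposition}

\begin{proof}
Fix $0<\eta\le\varepsilon_0/8$ such that
\begin{equation}\label{eqeta}
\eta(1+22\log B_2)<\varepsilon_0.
\end{equation}
We will choose constants $M$, $K_1$, $K_2$, $K_3$, $\Lambda$ in this order, and $L$ is assumed to be large in terms of all of them. The parameters of the generations outside $(t_0,t_1]$ play no role, and we fix them too. In this proof $\PP$ refers to the variables of the block. Write $s=s_k$, $X=\pi F$ and
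$$
A=\{|X-w|\le r\},\qquad A^+=\{|X-w|\le\Lambda r\},\qquad\PP_A=\PP(\,\cdot\mid A).
$$
Arguing by contradiction, assume that
\begin{equation}\label{eqcontra}
\PP(A)\ge e^{-(s+\eta)L},\qquad\PP(A^+\setminus A)<\PP(A)/800.
\end{equation}
We divide the argument into four steps.

\medskip\noindent\emph{1.\ The set $A$ branches at almost all times.}
A history $h$ at a time $t\in[t_0,t_1-M]$, with $\PP(A\mid h)>0$, is called \emph{marked} if there is a set $\mathcal{J}\subset\Sigma^M$ of at most $B_1$ words such that
$$
\PP_A(\omega_{t+1}\dots\omega_{t+M}\in\mathcal{J}\mid h)\ge1/2.
$$
We claim that, for a suitable $M$, the number of marked histories of an outcome has $\PP_A$-expectation at most $5\eta L$.

Let $\sigma=\max\{s-\eta,0\}$ and $\Phi=\max\{|X-w|,R_{t_1}\}^{-\sigma}$. By \eqref{eqosc}, making the letters after $t_1$ random changes $X$ by at most $CR_{t_1}$. Hence \eqref{eqs}, used with an exponent between $\sigma$ and $s$ if $\sigma>0$, gives $\EE(\Phi\mid h)\le C_\eta R_t^{-\sigma}$ for every history $h$ at a time $t\in[t_0,t_1]$. If $\PP(A\mid h)>0$, then \eqref{eqosc} also gives $\EE(\Phi\mid h)\ge cR_t^{-\sigma}$. Consider the probability $\QQ=\Phi\,\PP/\EE\Phi$. For $h$ and $\mathcal{J}$ as above, these two bounds, (P2) and \eqref{eqconst} yield
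$$
\QQ(\omega_{t+1}\dots\omega_{t+M}\in\mathcal{J}\mid h)\le C_\eta B_1(3/D)^Mq^{2M}\le e^{-4M},
$$
once $M$ is fixed large enough. So, conditionally on a marked history at time $t$, the relative entropy of $\PP_A$ with respect to $\QQ$ on the histories at time $t+M$ is at least $2M-\log2\ge M$. On the other hand, by \eqref{eqT} and \eqref{eqcontra},
$$
\frac{d\PP_A}{d\QQ}\le\frac{R_{t_1}^\sigma\EE\Phi}{\PP(A)}\le C_\eta e^{-\sigma(1-\eta)L+(s+\eta)L}\le e^{5\eta L},
$$
so the total relative entropy is at most $5\eta L$. By the chain rule, the expected number of marked histories at the times in a given residue class modulo $M$ is at most $5\eta L/M$. The claim follows.

Now put $K_1=4/\epsilon_M$ and $K_2=2K_1/c_1$, and require that $\Lambda\ge B_1K_1+1$. Let $S$ be the set of active times $t\in(t_0,t_1]$ with $m_t\ge K_2r$.

\medskip\noindent\emph{2.\ Partial sums merge only at marked histories.}
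A history $h$ with $\PP(A\mid h)>0$ is called \emph{tight} if $\PP(A^+\setminus A\mid h)\le\PP(A\mid h)/200$. Let $h$ and $h^*$ be tight histories at a time $t\in[t_0,t_1-M]$, with the same parameters and with compatible words $I$, $I^*$. Put $G=\pi(P_I-P_{I^*})$. We claim that
\begin{equation}\label{eqmerge}
K_1r/2\le\|G\|\le B_1K_1r\quad\text{implies that $h$ is marked.}
\end{equation}
Let $\PP_h$ be the law of the later letters given $h$, and let $A_h$ and $A_h^+$ be the sets of continuations of $h$ which lead to $A$ and $A^+$. If the same continuation is attached to $h$ and to $h^*$, the values of $X$ differ by $G(u_t)$. Hence $A_h\subset A_{h^*}^+$ and $A_{h^*}\subset A_h^+$. Using (P3) and tightness twice, we get
$$
\PP_h(A_h\setminus A_{h^*})\le9\,\PP_{h^*}(A_{h^*}^+\setminus A_{h^*})\le\frac9{200}\PP_{h^*}(A_{h^*})\le\frac{81}{200}\PP_h(A_h^+)\le\frac12\PP_h(A_h).
$$
On $A_h\cap A_{h^*}$ we have $|G(u_t)|\le2r\le\epsilon_M\|G\|$. By Lemma~\ref{lem2}(b), this leaves at most $B_1$ possibilities for the next $M$ letters, which proves \eqref{eqmerge}.

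\medskip\noindent\emph{3.\ The case $\#S\ge(1-\varepsilon_0)L/\log q$.}
Stopping at the first history which is not tight, we see that the outcomes in $A$ having such a history at some time in $[t_0,t_1]$ have probability at most $200\,\PP(A^+\setminus A)\le\PP(A)/4$. Let $A^*$ be the set of outcomes in $A$ all of whose histories at these times are tight, with at most $20\eta L$ of them marked. By Step~1, $\PP(A^*)\ge\PP(A)/2$.

Fix the parameters and the letters outside $S$, and let $\mathcal{W}$ be the finite set of sequences $\omega$ which then give an outcome in $A^*$. We estimate its cardinality using the distances
$$
d_t(\omega,\omega^*)=\|\pi(P_{\omega|t}-P_{\omega^*|t})\|/(K_1r),\qquad\omega,\omega^*\in\mathcal{W}.
$$
Let $t_2=t_1+\lceil\eta L\rceil$. The function $\pi(P_{\omega|t_2}-P_{\omega^*|t_2})$ has modulus at most $2r$ at the point $u_{t_2}$, and by \eqref{eqP} its oscillation on $[0,1]$ is at most $CR_{t_1}\gamma^{t_2-t_1}\le r$. Thus $\mathcal{W}$ has $d_{t_2}$-diameter at most $1$.

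We now go backwards in time. Suppose that $\mathcal{C}\subset\mathcal{W}$ has $d_{t+1}$-diameter at most $1$, where $t_0\le t<t_2$. All its members have the same letter at time $t+1$. This is clear if $t+1\notin S$, and otherwise it follows from Lemma~\ref{lem1} and the choice of $K_2$. By Lemma~\ref{lem2}(a), the $d_t$-diameter of $\mathcal{C}$ is then at most $B_1$. If $t\le t_1-M$ and the history at time $t$ of some member is not marked, \eqref{eqmerge} shows that all the members are within $d_t$-distance $1/2$ of that one. In this case the $d_t$-diameter is at most $1$ and we leave $\mathcal{C}$ as it is. In any other case we use Lemma~\ref{lem2}(c) to split $\mathcal{C}$ into at most $B_2$ sets of $d_t$-diameter at most $1$.

Start this process with $\mathcal{W}$ at time $t_2$. The sets obtained at time $t_0$ are singletons, since their members share all their letters. Each sequence takes part in at most $20\eta L+M+\lceil\eta L\rceil\le22\eta L$ splittings. Therefore $\#\mathcal{W}\le B_2^{22\eta L}$. By (P2) and \eqref{eqconst},
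$$
\tfrac12e^{-(2+\eta)L}\le\PP(A^*)\le B_2^{22\eta L}(3/D)^{\#S}\le B_2^{22\eta L}e^{-(2+\varepsilon_0)L}.
$$
For large $L$ this contradicts \eqref{eqeta}.

\medskip\noindent\emph{4.\ The case $\#S<(1-\varepsilon_0)L/\log q$.}
We first show that there are many slots of small weight. The sum of $\Delta_{t-1}$ over $t\in(t_0,t_1]$ is $(1-\eta)L+O(1)$. The times in $S$ contribute at most $(1-\varepsilon_0)L$. If $t$ is not active, then $\Delta_{t-1}\le\tau m_t/R_t$, so by \eqref{eqm} such times contribute at most $2q\tau L+O(1)=\varepsilon_0L/4+O(1)$. Hence the active times with $m_t<K_2r$ contribute at least $\varepsilon_0L/2$. Since $\Delta_{t-1}\le m_t/(\gamma R_{t_1})$, the sum of $m_t$ over these times is at least $cLre^{\eta L}$.

Call a slot \emph{light} if its weight is less than $K_2r$. With at most $C(\#S+1)\le CL$ exceptions, each of these times $t$ is within distance $2\ell_1$ of the centre of a light slot in $(t_0,t_1]$ of weight at least $m_t$. The block has at most $CL$ generations. So in one of them, say the $j$-th, the total weight $W$ of the light slots satisfies
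$$
W\ge cre^{\eta L}.
$$
This generation has at most $\#S\le L$ other slots. If $k=1$, take $\zeta\in E$ within distance $c_2/C_2$ of the direction of $\pi$. If $k=2$, take any $\zeta\in E$. Write $J^\pm$ for the words $J^\pm_{t,\zeta}$ of a slot. Suppose that some slots, of total weight $\Xi$, are all switched from $J^-$ to $J^+$, or all from $J^+$ to $J^-$. Applying Lemma~\ref{lem3} to one slot at a time, we see that $X$ moves by a distance between $c_2\Xi$ and $C_2\Xi$.

Put $c_3=D^{-2\ell_1-1}/4$. Let $\mathcal{G}$ be the event that, in generation $j$, both the light slots showing $J^+$ and those showing $J^-$ have total weight at least $c_3W$. Hoeffding's inequality, applied with the parameters fixed, shows that $\mathcal{G}$ fails with probability at most $2\exp(-2c_3^2W/(K_2r))\le\PP(A)/2$.

Put $\varepsilon=K_3r/W$, and modify the outcome at random as follows. If $U_{j,\zeta}\le0$, increase it by $\varepsilon$, and switch to $J^+$ each slot of generation $j$ which shows $J^-$, independently, with probability $\varepsilon$ divided by the former density of $J^-$ in that slot. If $U_{j,\zeta}>0$, decrease it by $\varepsilon$ and exchange the roles of $J^+$ and $J^-$. Given the old parameters, the new letters have exactly the law which corresponds to the new parameters. The change of $U_{j,\zeta}$ is a translation on each half of its range. Hence the law of the modified outcome is at most $2\PP$.

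Start from an outcome in $A\cap\mathcal{G}$. The switching probabilities lie in $[2\varepsilon/3,2\varepsilon]$. So the total weight $\Xi$ of the switched light slots has mean in $[2c_3K_3r/3,2K_3r]$, and its variance is at most $K_2r$ times its mean. If $K_3$ is large, Chebyshev's inequality gives $2r/c_2<\Xi\le3K_3r$ with probability at least $3/4$. The probability that some other slot is switched is at most $2\varepsilon L\le1/4$. If $\Lambda\ge3C_2K_3+1$, the modified outcome is therefore in $A^+\setminus A$ with probability at least $1/2$. We obtain
$$
2\,\PP(A^+\setminus A)\ge\PP(A\cap\mathcal{G})/2\ge\PP(A)/4,
$$
which contradicts \eqref{eqcontra}.
\end{proof}

Next we combine many blocks in order to compare the densities at different scales. Put $\delta=\eta/2$ and
$$
\MM_\sigma\nu(w,r)=\int\min\{1,r/|z-w|\}^\sigma\,d\nu(z).
$$

\begin{proposition}\label{prop2}
Let $k\in\{1,2\}$.
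\begin{enumerate}
\item[(a)] There is an absolute constant $C_*=C_*(k)$ with the following property. For any $H\ge1$ and $\varepsilon>0$ there is $r_0>0$ such that
\begin{equation}\label{eqflat}
\frac{\nu(B(w,\varrho))}{\varrho^k}\le C_*\frac{\nu(B(w,\tilde\varrho))}{\tilde\varrho^{\,k}}+\varepsilon\frac{\MM_{s_k+\delta}\nu(w,r)}{r^k}
\end{equation}
for all $t\ge0$, $\nu\in\NN_k(t)$, $w\in\R^k$, $0<r\le r_0R_t$ and $\varrho,\tilde\varrho\in[r,Hr]$.
\item[(b)] $s_k=k$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove both parts first for $k=1$ and then for $k=2$. In (a) it is enough to obtain an absolute multiple of $\varepsilon$ in the last term. We will choose a large number $L_0\ge L_*$, then a large integer $n$, and then a large integer $p$, all of them depending on $H$ and $\varepsilon$.

\medskip\noindent\emph{1.\ Splitting.}
Let $\nu$ be the law of $\pi F$ given a history at time $t$. Put $r'=r/(8\Lambda)$, $L_i=(3/\eta)^iL_0$ and $r_0=e^{-L_p}$. For $1\le i\le p$, the $i$-th block is the interval $(T(r'e^{L_i}),T(r'e^{\eta L_i})]$. The final part consists of the times after $T(r'e^{L_0})$. The blocks and the final part are disjoint unions of generations later than $t$. We condition on all the remaining letters; by (P1), the blocks and the final part are still independent and keep their laws.

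Choose a reference word for each block. Replacing the $i$-th block by its reference word changes $F$ by $(P_I-P_{I^*})(u_{t_1})$, where $t_1=T(r'e^{\eta L_i})$ and $I,I^*\in\Sigma^{t_1}$. The letters between $t_1$ and $t_2=T(r'e^{L_{i-1}})$ are fixed. By \eqref{eqP} and \eqref{eqconst}, the letters after $t_2$ affect this change by at most
$$
CR_{t_1}\gamma^{t_2-t_1}\le CR_{t_2}^2/R_{t_1}\le Cr'e^{2L_{i-1}-\eta L_i}=Cr'e^{-L_{i-1}}.
$$
Replacing the blocks one at a time, from the earliest to the latest, we find that if $L_0$ is large, then
\begin{equation}\label{eqsum}
|\pi F-(x_0+X_1+\dots+X_p+Z)|\le r'.
\end{equation}
Here $x_0$ is a constant, $X_i$ is the value of $\pi F$ when only the $i$-th block is random, the other blocks and the final part being given reference values, and $Z$ is its value when only the final part is random. These variables are independent. The law of $Z$ belongs to $\NN_k(T(r'e^{L_0}))$, and its support has diameter at most $Kr$, where $K=Ce^{L_0}\ge4H$.

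Proposition~\ref{prop1} and Lemma~\ref{lem4} apply at the scale $r'$ to the law $\theta_i$ of $X_i$, and give $\theta_i=\theta_i'+\theta_i''$. Expand the law of the sum in \eqref{eqsum} accordingly. Let $\nu_0$ be the sum of the terms which contain some $\theta_i'$, averaged over the letters on which we conditioned. The measure $\theta_i'$ gives mass at most $C_He^{-(s_k+\eta)L_i}$ to every ball of radius $2Hr$. The support of $\theta_i$ has diameter at most $Cre^{L_i}$. Hence, if the other summands are such that some value of $X_i$ brings the sum into $B(w,2Hr)$, then all the values bring it into $B(w,C_Hre^{L_i})$. It follows that, for large $L_0$,
\begin{equation}\label{eqbad}
\nu_0(B(w,2Hr))\le C_H\sum_{i=1}^pe^{-(s_k+\eta)L_i}\nu(B(w,C_Hre^{L_i}))\le\varepsilon\MM_{s_k+\delta}\nu(w,r),
\end{equation}
because the $i$-th term is at most $C_He^{-\delta L_i}\MM_{s_k+\delta}\nu(w,r)$.

The remaining term is a finite positive combination of laws of variables $x+\sum_{i=1}^p\chi_iv_i+Z$, where $r/(16\Lambda)\le|v_i|\le r/4$ and the $\chi_i$ are Bernoulli variables of mean $\beta$, independent of each other and of $Z$. If $p$ is large enough in terms of $n$, then $n$ of the vectors $v_i$ lie within distance $r'/n$ of one of them, say $v$. Replace these vectors by $v$ and condition on the other $\chi_i$. In this way, moving the mass of $\nu$ a distance at most $2r'\le r/2$, we obtain the sum of $\nu_0$ and of a finite positive combination of measures
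$$
\mu=\text{law of }x+S_nv+Z,\qquad r/(16\Lambda)\le|v|\le r/4,
$$
where $S_n$ is binomial with parameters $n$, $\beta$ and is independent of $Z$. Such a displacement changes $\MM_{s_k+\delta}\nu(w,r)$ by a factor at most $4$, and it is absorbed by doubling $\varrho$ and halving $\tilde\varrho$. In view of \eqref{eqbad} and of the linearity of \eqref{eqflat}, it is enough to prove an inequality of the form \eqref{eqflat} for each $\mu$, with $\varrho,\tilde\varrho\in[r/2,2Hr]$.

\medskip\noindent\emph{2.\ The binomial factor.}
Write $b(i)=\PP(S_n=i)$, $i\in\mathbb{Z}$. We can assume that $x+i_0v+z_0\in B(w,2Hr)$ for some integer $i_0\in[0,n]$ and some $z_0$ in the support of $Z$, since otherwise $\mu(B(w,\varrho))=0$. Then any integer $i$ such that $x+iv+z\in B(w,4Kr)$ for some $z$ in this support satisfies $|i-i_0|\le K'$, where $K'=96\Lambda K$.

Suppose first that $|i_0-\beta n|>n^{2/3}$. If $n$ is large, Hoeffding's inequality gives $b(i)\le n^{-4}$ for all these $i$, and so $\mu(B(w,2Hr))\le(2K'+1)n^{-4}$. Since $\mu$ is supported in $B(w,nr)$, we have $\MM_{s_k+\delta}\mu(w,r)\ge n^{-3}$. Thus the required inequality holds for large $n$.

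Suppose now that $|i_0-\beta n|\le n^{2/3}$. Near such $i_0$ the quotients $b(i+1)/b(i)$ tend uniformly to $1$ as $n\to\infty$. So for large $n$ we have $b_0/2\le b(i)\le2b_0$ if $|i-i_0|\le K'$, where $b_0=b(i_0)$. Let $\mu_1$ and $w_1$ be the orthogonal projections of $\mu$ and $w$ onto $v^\perp\subset\R^k$. Counting the points of the progression $x+Z+\mathbb{Z}v$ which lie in a ball, we get
\begin{equation}\label{eqslice}
\frac{b_0\varrho}{2|v|}\mu_1(B(w_1,\varrho/2))\le\mu(B(w,\varrho))\le\frac{6b_0\varrho}{|v|}\mu_1(B(w_1,\varrho)),\qquad r/2\le\varrho\le4Kr.
\end{equation}
If $k=1$, then $v^\perp=\{0\}$, both $\mu_1$-measures equal $1$, and we are done.

If $k=2$, then $\mu_1$ is a translate of a measure in $\NN_1(T(r'e^{L_0}))$. By \eqref{eqT}, if $L_0$ is large we can apply to it the case $k=1$, with $r/4$ and $8H$ in place of $r$ and $H$. Since $s_1=1$, this and \eqref{eqslice} give
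$$
\frac{\mu(B(w,\varrho))}{\varrho^2}\le24\,C_*(1)\frac{\mu(B(w,\tilde\varrho))}{\tilde\varrho^{\,2}}+\frac{24\varepsilon}{r^2}\cdot\frac{b_0r}{|v|}\MM_{1+\delta}\mu_1(w_1,r).
$$
To estimate the last term, fix a value $z$ of $Z$, and let $\varrho_z$ be the maximum of $r$ and the distance from $w$ to the line $x+z+\R v$. Then $\varrho_z\le2Kr$, and $x+S_nv+z$ lies in $B(w,2\varrho_z)$ with probability at least $b_0\varrho_z/|v|$. Hence
$$
\MM_{s_2+\delta}\mu(w,r)\ge\MM_{2+\delta}\mu(w,r)\ge\EE\left[\frac{b_0\varrho_Z}{|v|}\Bigl(\frac r{2\varrho_Z}\Bigr)^{2+\delta}\right]\ge\frac{b_0r}{8|v|}\MM_{1+\delta}\mu_1(w_1,r).
$$
This proves (a).

\medskip\noindent\emph{3.\ The value of $s_k$.}
Assume $s_k<k$ and pick $\sigma$ with $s_k<\sigma<\min\{k,s_k+\delta\}$. Given $\nu\in\NN_k(t)$, $w\in\R^k$ and $r_*>0$, let $\Psi=\sup_{r\ge r_*}r^{-\sigma}\nu(B(w,r))$, which is finite. Summing over dyadic annuli, we have $\MM_{s_k+\delta}\nu(w,r)\le C_\sigma r^\sigma\Psi$ for $r\ge r_*$. If $r_*\le r\le r_0R_t$, then \eqref{eqflat} with $\varrho=r$ and $\tilde\varrho=Hr$ yields
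$$
r^{-\sigma}\nu(B(w,r))\le(C_*H^{\sigma-k}+C_\sigma\varepsilon)\Psi\le\Psi/2,
$$
provided that $H$ is large and $\varepsilon$ is small. So the supremum is determined by the radii $r\ge r_0R_t$, and $\Psi\le(r_0R_t)^{-\sigma}$. Letting $r_*\to0$ we obtain \eqref{eqs} with an exponent larger than $s_k$, which is impossible. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo3}]
Let $\nu\in\NN_2(1)$ be the law of $F$ given a history with first letter $\la_*$. Its support is contained in the compact set $F(\ee(g_{\la_*}[0,1]))\subset F(\Gamma)$. We will show that this support contains a disc. Put $\sigma=2+\delta/2$ and $\phi_w(r)=r^{-\sigma}\nu(B(w,r))$. Fix $H$ with $H^{\delta/2}=32(C_*+1)$, where $C_*=C_*(2)$. We say that a radius $r$ is \emph{good} for $w$ if
$$
\phi_w(r)\ge\frac1{16}\sup_{j\ge0}\phi_w(H^jr).
$$
The supremum is finite and positive, so $\nu(B(w,r))>0$ when $r$ is good.

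Suppose that $Hr$ is good for $w$, and write $\Psi=\sup_{j\ge1}\phi_w(H^jr)$. Splitting the plane into annuli, we get $r^{-\sigma}\MM_{2+\delta}\nu(w,r)\le\phi_w(r)+C_H\Psi$ with $C_H\ge1$. Apply Proposition~\ref{prop2} with $\varepsilon=1/C_H$, $\varrho=Hr$ and $\tilde\varrho=r$. If $r\le r_0R_1$, we obtain
$$
2(C_*+1)\Psi\le H^{\delta/2}\phi_w(Hr)\le(C_*+1)\phi_w(r)+\Psi.
$$
Hence $\phi_w(r)\ge\Psi$, and $r$ is good too. By induction, a point which has one good radius not exceeding $r_0R_1$ has arbitrarily small good radii, and so belongs to the support of $\nu$.

It remains to find a disc of such points. For small $r_*>0$, let $\Psi_*$ be the supremum of $\phi_w(r)$ over all $w\in\mathbb{C}$ and $r\ge r_*$. Since $\nu$ has compact support, some disc of radius $r_*$ has mass at least $cr_*^2$, and thus $\Psi_*\ge cr_*^{-\delta/2}$. Choose $w_0$ and $r_1\ge r_*$ with $\phi_{w_0}(r_1)\ge\Psi_*/2$. Then $r_1^{-\sigma}\ge\Psi_*/2$, so $2r_1\le r_0R_1$ if $r_*$ is small enough. For every $w\in B(w_0,r_1)$ we have
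$$
\phi_w(2r_1)\ge2^{-\sigma}\phi_{w_0}(r_1)\ge\Psi_*/16,
$$
and so $2r_1$ is good for $w$. We conclude that $B(w_0,r_1)\subset F(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo1}]
Since $\rho_n/\rho_{n+1}=1+|a_n|/\sum_{k>n}|a_k|$, condition \eqref{eqmain} provides $\lambda\in(d^{-1/2},1)$ such that $\rho_{n+1}\ge\lambda\rho_n$ for all large $n$. All the $\rho_n$ are positive, so \eqref{eqtail} holds for some $c_0$ and Theorem~\ref{theo3} applies. The last assertion follows from the continuity of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo2}]
The map $f^k$ winds $d^k$ times around $\T$. Hence the closed curve traced by the $n$-th partial sum has length $l_n\le2\pi\sum_{k\le n}|a_k|d^k=o(d^{n/2})$. The set $F(\T)$ lies within distance $\rho_{n+1}=o(d^{-n/2})$ of this curve. Its area is therefore at most $C\rho_{n+1}(l_n+\rho_{n+1})$, which tends to $0$. If the lower limit of the quotients exceeds $\sqrt d-1$, then $\rho_{n+1}\le\lambda\rho_n$ for some $\lambda<d^{-1/2}$ and all large $n$, so that $a_n=o(d^{-n/2})$. Finally, if $a_n=d^{-n/2}/n$, then $\sum_{k>n}a_k/a_n$ tends to $\sum_{j\ge1}d^{-j/2}=(\sqrt d-1)^{-1}$.
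\end{proof}

\section{Concluding remarks}\label{sec4}

Conditions \eqref{eqmain} and \eqref{eqtail} are ratio tests. One might hope that the corresponding root test, $\liminf\rho_n^{1/n}>d^{-1/2}$, is also sufficient. In general it is not.

\begin{theorem}\label{theo4}
Let $d\ge2$ and $0<\lambda<1$. There are a Blaschke product $f$ of degree $d$ with $f(0)=0$ and an absolutely summable sequence $\{a_n\}$ such that $\sum_{k>n}|a_k|\ge\lambda^n$ for all $n\ge0$, while $F(\T)$ has zero area.
\end{theorem}

\begin{proof}
Take $f(z)=z((z-x)/(1-xz))^{d-1}$ with $0<x<1$. On the circle, $|f'(\xi)|=1+(d-1)(1-x^2)|\xi-x|^{-2}$. The inequality $\log(1+y)\le\sqrt y$ shows that $\chi=\int_0^1\log|f'(\ee(u))|\,du$ tends to $0$ as $x\to1$. Fix $x$ and $\chi'$ with $\chi<\chi'<\log(1/\lambda)$. We take
$$
F=\sum_{j\ge1}\lambda^{n_{j-1}}f^{n_j},\qquad0=n_0<n_1<\dots,
$$
whose tails satisfy the required bound. Given $n_1,\dots,n_{j-1}$, we will choose $n=n_j$ so that $F(\T)$ has area less than $1/j$, whatever the later indices are.

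On $\T$ we have $F=F_0+\lambda^{n_{j-1}}f^n+O(\lambda^n)$, where the Lipschitz function $F_0$ does not depend on $n$. So the image of an arc of length $l$ lies within distance $C_j(l+\lambda^n)$ of a circle of radius at most $1$, and has area at most $C_j'(l+\lambda^n)$. Consider the arcs $\ee(g_J[0,1])$, where $J$ has $n$ digits, and call one of them long if $g_J[0,1]$ has length at least $e^{-n\chi'}$. There are at most $e^{n\chi'}$ long arcs. The image of each lies within distance $O(\lambda^n)$ of a curve of bounded length, so together they contribute area $O(e^{n\chi'}\lambda^n)$. Lebesgue measure is invariant and ergodic for $f$ (see \cite{P}). By Birkhoff's theorem and bounded distortion, the total length of the other arcs tends to $0$ as $n\to\infty$. Their union has at most $e^{n\chi'}+1$ components, so they contribute area $o(1)+O(e^{n\chi'}\lambda^n)$. Both contributions tend to $0$, and it suffices to take $n$ large.
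\end{proof}

We close with three questions which our arguments do not settle.
\begin{enumerate}
\item When the quotients in \eqref{eqmain} converge to $\sqrt d-1$, the curve may have zero area, but we have no criterion for this borderline case. In particular, our results do not cover $a_n=d^{-n/2}$.
\item The constant $\sqrt d-1$ tends to infinity with the degree. If $f$ is an inner function fixing the origin which is not a finite Blaschke product, is boundedness of the quotients enough for the sums of \eqref{eqF} on $\T$ to fill a disc?
\item Under the hypotheses of Theorem~\ref{theo1}, what is the Hausdorff dimension of the level sets of $F$ on $\T$? In the non-summable case the answer is given in \cite{KS}.
\end{enumerate}

\end{document}
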